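# Homogenization of multi-pass SGD at all times: optimal rates and the range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquette, Paquette, Adlam and Pennington showed that, on high-dimensional least squares, quadratic statistics of multi-pass stochastic gradient descent (SGD) agree with those of a diffusion called homogenized SGD. Their theorem covers boundedly many epochs and assumes resolvent bounds on the data. We prove a comparison for arbitrary deterministic data. The error is a fluctuation term, of the optimal order $n^{-1/2}$ for flat residuals, plus an explicit measure of how much the samples differ from one another. We show that this heterogeneity must vanish for homogenization to hold. If no step expands distances, the bound is uniform in time and has exponential tails. For the remaining stable learning rates we prove a uniform polynomial bound, and we show that the rate $n^{-1/2}$ can fail there.

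## 1 Introduction

Empirical risk minimization is usually carried out by SGD, with a learning rate that is not small and with many passes over the data. For ridge regression in high dimensions, Paquette, Paquette, Adlam and Pennington [1, Theorems 1.3 and 1.4] compared this algorithm with a solvable diffusion, homogenized SGD (HSGD). They showed that quadratic statistics of both processes follow one deterministic curve, up to a negative power of the dimension.

That comparison holds for a fixed number of epochs, whereas the stability threshold and the limiting excess risk concern infinite time. It also leaves open the size of the error and which hypotheses are needed. The strongest natural statement would be an error of order $n^{-1/2}$, at all times, for every stable learning rate. We prove this, up to a necessary heterogeneity term, whenever no SGD step expands distances. Without regularization, that is the whole stable range. With regularization we disprove it near the threshold, and we find the true exponent up to a constant factor.

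### 1.1 Formal problem setup

Let $A\in\mathbb R^{n\times d}$ have rows $a_1^T,\dots,a_n^T$, let $b\in\mathbb R^n$, and let $\delta\ge0$. All are deterministic. Put
$$\mathscr L(x)=\tfrac12\|Ax-b\|^2,\qquad f(x)=\mathscr L(x)+\tfrac\delta2\|x\|^2,\qquad H=A^TA,\qquad H_\delta=H+\delta I.$$
Given independent uniform indices $i_k\in\{1,\dots,n\}$ and any deterministic learning rates $\gamma_k\in[0,\hat\gamma]$, SGD is
$$x_{k+1}=x_k-\gamma_k(a_{i_k}^Tx_k-b_{i_k})a_{i_k}-\tfrac{\gamma_k\delta}{n}x_k .$$
Set
$$h=\hat\gamma/n,\qquad \ell=\hat\gamma\max_i\|a_i\|^2,\qquad N=\operatorname{rank}A.$$

**Assumption 1.** We have $\|A\|^2+\delta\le1$, $\|b\|\le1$ and $\|x_0\|\le1$. For some $\Lambda\ge1$, we have $\ell\le\Lambda$ and $hN\le\Lambda$.

The first three conditions are obtained by rescaling. The last two are automatic for bounded $\hat\gamma$, which is the setting of [1], and then $h=O(1/n)$. They also allow $n\gg d$ with $\hat\gamma\asymp n/d$. No relation between $n$ and $d$ is assumed.

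Fix a horizon $t_*\in(0,\infty]$, measured in epochs. Throughout, $t\le t_*$ and $k\le nt_*$. The mean $\bar x_k=\mathbb Ex_k$ is gradient descent on $f$ with steps $\gamma_k/n$. Its residuals are measured by
$$\bar r_k=A\bar x_k-b,\qquad D_q=\sup_k\|\bar r_k\|_q .$$
For $h\le1$ gradient descent decreases $f$, so $D_2^2\le5$.

**Assumption 2.** The statistic $\mathcal R$ is a real quadratic with Hessian $T$. It satisfies $\|T\|\le1$ and $\sup_k\|\nabla\mathcal R(\bar x_k)\|\le1$.

This is again a normalization, and $\mathscr L/3$ satisfies it. If $\delta>0$, bounds on $\|T\|$ and $\|\nabla\mathcal R(0)\|$ imply it up to a constant.

**Notation.** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_q$ for the $q$-norm on $\mathbb R^n$, and $\|\cdot\|_{L^p}$ for the moment norm. The exponent conjugate to $q$ is $q'$. An event has overwhelming probability if it fails with probability $O(n^{-D})$ for every $D$.

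### 1.2 Homogenized SGD

Let $\gamma(t)=\gamma_{\lfloor tn\rfloor}$, $\Gamma(t)=\int_0^t\gamma$ and $\Gamma_*=\Gamma(t_*)$. HSGD is driven by a Brownian motion $B$ independent of the indices:
$$dX_t=-\gamma(t)\nabla f(X_t)\,dt+\gamma(t)\sqrt{\tfrac2n\mathscr L(X_t)H}\,dB_t,\qquad X_0=x_0 .$$
For a symmetric matrix $S$, define the *sample profile* $\tau^S(u)\in\mathbb R^n$, its mean and its centered version by
$$\tau_i^S(u)=a_i^Te^{-uH_\delta}Se^{-uH_\delta}a_i,\qquad \bar\tau^S=\tfrac1n\sum_i\tau_i^S,\qquad \tilde\tau^S_i=\tau_i^S-\bar\tau^S .$$
Let $\mathscr X_u$ be gradient flow for $f$ from $x_0$, and put $\mathcal K(t,s;S)=\gamma(s)^2\,\bar\tau^S(\Gamma(t)-\Gamma(s))$. The deterministic curves of [1] are
$$\Psi_t=\mathscr L(\mathscr X_{\Gamma(t)})+\int_0^t\mathcal K(t,s;H)\Psi_s\,ds,\qquad \Omega_t=\mathcal R(\mathscr X_{\Gamma(t)})+\int_0^t\mathcal K(t,s;T)\Psi_s\,ds .$$
Stability is governed by
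$$\rho=\hat\gamma\max_i\int_0^\infty\tau_i^H(u)\,du\le \ell/2 .$$
For $\delta=0$ we have $\rho=\ell/2$. If the profile is constant in $i$, then $\rho<1$ is the threshold $\frac{\hat\gamma}{n}\operatorname{tr}(H^2H_\delta^{-1})<2$ of [1, Theorem 1.2].

### 1.3 Comparison between SGD and HSGD

The error has a fluctuation part $\varepsilon$ and a heterogeneity part $\mathcal E_q$, in which $q\in[1,\infty]$ may be chosen freely:
$$\sigma=\sqrt{\hat\gamma}\,D_\infty,\qquad \varepsilon=\sigma+\sqrt h,\qquad \mathcal E_q=\hat\gamma D_{2q}^2\int_0^{\Gamma_*}\big(\|\tilde\tau^H(u)\|_{q'}+\|\tilde\tau^T(u)\|_{q'}\big)\,du .$$
For bounded $\hat\gamma$ and residual entries of size $n^{-1/2}$, we have $\varepsilon=O(n^{-1/2})$. We bound
$$\operatorname{Err}_p(t)=\|\mathcal R(x_{\lfloor tn\rfloor})-\Omega_t\|_{L^p}+\|\mathcal R(X_t)-\Omega_t\|_{L^p},$$
which dominates $\|\mathcal R(x_{\lfloor tn\rfloor})-\mathcal R(X_t)\|_{L^p}$. Assumptions 1 and 2 are in force.

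**Theorem 1.1 (Every learning rate).** Let $t_*<\infty$, $p\ge2$ and $\varepsilon\le\frac12$. There is $C=C(p,\Lambda)$ such that
$$\sup_{t\le t_*}\operatorname{Err}_p(t)\le Ce^{C\Gamma_*}(\varepsilon+\mathcal E_q).$$

**Theorem 1.2 (All times).** Let $t_*\le\infty$ and $\kappa\in(0,1)$. There are $C,c>0$, depending only on $\kappa,\Lambda,\delta$, such that the following hold when $\varepsilon\le c$.

(a) If $\ell\le2-\kappa$ and $\delta>0$, then
$$\sup_t\operatorname{Err}_p(t)\le C(p\,\varepsilon+\mathcal E_q)\qquad\text{for }2\le p\le c/\varepsilon .$$
For $\delta=0$ the same holds with $q=\infty$ and with $\varepsilon$ replaced by $\varepsilon+\sigma^2\sqrt N$.

(b) If $\rho\le1-\kappa$ and $\delta>0$, then for some $c_0=c_0(\Lambda,\delta)>0$,
$$\sup_t\operatorname{Err}_1(t)\le C(\varepsilon^{c_0\kappa}+\mathcal E_q).$$

By Markov's inequality and a union bound, part (a) controls the first $e^{p/2}$ iterates simultaneously, with failure probability at most $2e^{-p/2}$. When $\varepsilon\asymp n^{-1/2}$, one may take $p$ to be a small multiple of $\sqrt n$. In that case the extra term for $\delta=0$ is also $O(n^{-1/2})$.

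The next theorem identifies the exact hypothesis on the data. Consider a sequence of problems with $n\to\infty$, fixed $\delta$, a fixed constant learning rate $\gamma>0$, $x_0=0$ and $\mathcal R(x)=\frac12x^TTx$, where $\|T\|\le1$. Call the labels *spread* if $D_4=O(n^{-1/4})$ on every finite horizon.

**Theorem 1.3 (Criterion for homogenization).** The following are equivalent.

(i) For all spread labels and all $t$, both $\mathscr L(x_{\lfloor tn\rfloor})-\mathscr L(X_t)$ and $\mathcal R(x_{\lfloor tn\rfloor})-\mathcal R(X_t)$ tend to $0$ in probability.

(ii) For all $u\ge0$, both $\frac1n\|\tilde\tau^H(u)\|_1$ and $\frac1n\|\tilde\tau^T(u)\|_1$ tend to $0$.

Condition (ii) is an average over samples, requires no rate, and involves no off-diagonal resolvent entry.

A single model shows that Theorems 1.1 and 1.2 are sharp. Take $A=I_n$, $b=0$, $\delta=1$, $x_0=n^{-1/2}(1,\dots,1)^T$ and $\gamma_k\equiv\gamma$. A constant rescaling gives Assumption 1. Here $\ell=\gamma$, $\rho=\gamma/4$ and $\varepsilon\asymp n^{-1/2}$. Moreover $\mathcal E_q=0$ for $\mathscr L$ and for linear statistics.

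**Theorem 1.4 (Sharpness).** In this model, let $n\to\infty$ and $k=\lceil n\log n\rceil$.

(a) For every $\gamma>0$, the first coordinates of $x_n$ and $X_1$ differ by at least $cn^{-1/2}$ with probability at least $c$, for some $c=c(\gamma)>0$.

(b) If $\gamma>2$, then $\Pr(\mathscr L(x_k)\ge\mathscr L(X_{k/n})+1)\ge n^{-D}$ for some $D=D(\gamma)$.

(c) If $\gamma\ge1$, then $\mathscr L(x_k)=O_{\Pr}(n^{-3})$, whereas $\mathscr L(X_{k/n})=(\frac12+o_{\Pr}(1))\,n^{-\gamma(4-\gamma)}$.

By (a), the order $\varepsilon$ is attained. By (b), the constant $2$ in Theorem 1.2(a) cannot be increased. By (c), when $\rho=1-\kappa$ with $\kappa<1/32$, the two losses differ by at least $\frac13n^{-16\kappa}\gg n^{-1/2}$ with probability tending to one. So the exponent in Theorem 1.2(b) must be $O(\kappa)$. For $\rho\ge1$, homogenization fails outright after $\log n$ epochs.

We do not determine the best value of $c_0$, nor whether the term $\sigma^2\sqrt N$ is needed when $\delta=0$.

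### 1.4 Motivating applications

**Resolvent hypotheses.** Fix $\delta>0$ and $\hat\gamma$, and let $\mathcal C$ be the contour at distance $\frac12$ from $[0,1+\|A\|^2]$. Suppose that, for some $\alpha\in(0,\frac12]$, the following are $O(n^{-\alpha})$ uniformly in $i$ and in $z,z'\in\mathcal C$:

- $e_i^T(z-AA^T)^{-1}b$ and $a_i^T(z-H)^{-1}x_0$;
- the deviations of $e_i^T(z-AA^T)^{-1}e_i$ and $a_i^T(z-H)^{-1}T(z'-H)^{-1}a_i$ from their averages over $i$.

These are the hypotheses of [1], without its off-diagonal bound and without its polynomial relation between $n$ and $d$. Two conventions differ.

First, [1] bounds $e_i^T(z-H)^{-1}x_0$, whereas we bound the sample-side quantity that enters the residual. Both conditions are vacuous for $x_0=0$. Second, we drive HSGD by the step function $\gamma_{\lfloor tn\rfloor}$, which avoids assuming a modulus of continuity for the schedule.

**Corollary 1.5.** Under these hypotheses, there is $c>0$ such that the following hold for large $n$.

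(i) For fixed $t_*$ and $\alpha'<\alpha$, with overwhelming probability, $\sup_{t\le t_*}|\mathcal R(x_{\lfloor tn\rfloor})-\mathcal R(X_t)|\le n^{-\alpha'}$.

(ii) If $\frac{\hat\gamma}n\operatorname{tr}(H^2H_\delta^{-1})\le2-\kappa$, then $\sup_{t\ge0}\operatorname{Err}_1(t)\le n^{-c}$.

(iii) If $\frac{\hat\gamma}n\operatorname{tr}H\le2-\kappa$, then $\max_{k\le\exp(n^c)}|\mathcal R(x_k)-\mathcal R(X_{k/n})|\le n^{-c}$ with probability at least $1-\exp(-n^c)$.

Part (i) is the comparison theorem of [1], with no loss in the exponent. Part (ii) allows the limits $n\to\infty$ and $t\to\infty$ to be exchanged. Hence the limiting excess risk computed in [1, Theorem 1.2] describes SGD itself.

**Gaussian data.** Suppose the rows of $[A\,|\,b]$ are independent centered Gaussian vectors with a common, arbitrary covariance. Let $T$ be deterministic and $\delta>0$. On the event that Assumption 1 holds, $\varepsilon+\mathcal E_2=O_{\Pr}(\sqrt{h\log n})$ for $t_*=\infty$. This is proved in Section 4.

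### 1.5 Related work

The Volterra equation first appeared in [2] for orthogonally invariant data, and [1] is the closest predecessor of this paper. For one-pass SGD, Collins-Woodfin and Paquette [3] obtain a nearly $d^{-1/2}$ error, multiplied by a factor exponential in time, for up to $cd\log d$ steps. They assume a Hanson–Wright inequality for the data and note that empirical distributions do not satisfy it. Fan and Wang [4] derive asymptotic limits of multi-pass SGD in nonlinear models, for data with independent entries and a fixed horizon. Nishiyama and Imaizumi [5] treat a related diffusion. Our results are confined to least squares and quadratic statistics.

Several ingredients are known. Expansions in random matrix products are standard in linear stochastic approximation, and Durmus et al. [6] show that only polynomial tails can be expected there in general. A martingale decomposition of linear functionals of online SGD is used in [7]. Bounding moments through leave-one-out differences follows [8]. Our pathwise energy estimate is the familiar one for Kaczmarz iterations [9], whose concentration is studied in [10]. The new step is to combine these in an exact backward representation of a quadratic statistic, which needs no stopping times and no entrywise bounds on the iterates.

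**Organization.** Section 2 estimates the random propagators. Section 3 computes the statistic under both processes. Section 4 proves the upper bounds, using fluctuation estimates that are deferred to Section 5. Section 6 proves Theorems 1.3 and 1.4.

## 2 Propagators

We treat three settings together, always with $\varepsilon\le\frac12$:

- **(F)** $t_*<\infty$;
- **(C)** $\ell\le2-\kappa$ and $h\le\kappa/4$;
- **(S)** $\delta>0$, $\rho\le1-\kappa$ and $h\le\kappa$.

In (F), $C_*$ denotes a quantity $Ce^{C\Gamma_*}$ with $C=C(p,\Lambda)$. In (C) and (S), it denotes a constant depending only on $\kappa,\Lambda,\delta$. When $\delta>0$, (C) implies (S) with $\kappa/2$ in place of $\kappa$.

Write $\eta_k=\gamma_k/n$, $\Gamma_k=\Gamma(k/n)$, $r_k=Ax_k-b$, $y_k=x_k-\bar x_k$ and $\Sigma_k=\mathbb Ey_ky_k^T$. Define $w_k\in\mathbb R^n$ by
$$w_{k,i}=\mathbb Er_{k,i}^2=\bar r_{k,i}^2+a_i^T\Sigma_ka_i .$$
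Then $y_{k+1}=M_ky_k+\zeta_k$, where
$$M_k=(1-\eta_k\delta)I-\gamma_ka_{i_k}a_{i_k}^T,\qquad \zeta_k=-\gamma_k\bar r_{k,i_k}a_{i_k}+\eta_kA^T\bar r_k .$$

Fix a final iteration $K$. Sums over $k$ run from $0$ to $K-1$. Put
$$\Phi_k=M_{K-1}\cdots M_k,\qquad \Phi_K=I,\qquad v_k=\sqrt{\gamma_k}\,\Phi_{k+1}a_{i_k},\qquad \bar s_k=\sqrt{\gamma_k}\,\bar r_{k,i_k}.$$
Note that $|\bar s_k|\le\sigma$. Let $\mathbb E_k$ be conditional expectation given the *later* indices $i_k,\dots,i_{K-1}$, and let $\partial_k=\mathbb E_k-\mathbb E_{k+1}$. Then
$$y_K=\sum_k\Phi_{k+1}\zeta_k=-\sum_k\partial_k(\bar s_kv_k).$$
These are martingale differences in reversed time. Therefore, for deterministic $u$,
$$\mathbb E(u^Ty_K)^2\le\sum_k\mathbb E\,\bar s_k^2(u^Tv_k)^2=\sum_k\gamma_k\eta_k\sum_i\bar r_{k,i}^2\,\mathbb E(u^T\Phi_{k+1}a_i)^2. \tag{2.1}$$

**Lemma 2.1.**

(i) In (C), surely, $\|\Phi_k\|\le e^{-\delta(\Gamma_K-\Gamma_k)}$ and $\sum_kv_kv_k^T\preceq\frac2\kappa I$.

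(ii) For deterministic unit vectors $u$, both $\mathbb E\|\Phi_ku\|^2$ and $\mathbb E\|\Phi_k^Tu\|^2$ are at most $C_*$ in (F). In (S) they are at most $C_*e^{-c_1\kappa(\Gamma_K-\Gamma_k)}$, where $c_1=\delta/(2\Lambda)$.

(iii) In all settings, $\|\Sigma_K\|\le C_*\sigma^2$ and $\|w_K\|_\infty\le C_*D_\infty^2$.

(iv) In (F) and (S), $\|w_K\|_q\le C_*D_{2q}^2$ for all $q$, and $\operatorname{tr}\Sigma_K\le C_*\min(1,\Gamma_K)$.

*Proof.* Write $a=a_{i_k}$. Then
$$M_k^2=(1-\eta_k\delta)^2I-\gamma_k\big(2-2\eta_k\delta-\gamma_k\|a\|^2\big)aa^T. \tag{2.2}$$

(i) In (C), the last bracket is at least $\kappa/2$. Hence $\|M_k\|\le1-\eta_k\delta$ and
$$\tfrac\kappa2v_kv_k^T\preceq\Phi_{k+1}(I-M_k^2)\Phi_{k+1}^T=\Phi_{k+1}\Phi_{k+1}^T-\Phi_k\Phi_k^T .$$
The right side telescopes.

(ii) In (F), (2.2) gives $\mathbb EM_k^2\preceq(1+\ell\eta_k)I$. In (S), let $\beta=\kappa/\Lambda$ and $P=HH_\delta^{-1}+\beta I$. Then $\beta I\preceq P\preceq2I$ and $\hat\gamma a_i^TPa_i\le2\rho+\beta\ell\le2-\kappa$. Splitting $M_k$ into its mean $I-\eta_kH_\delta$ and a centered part gives
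$$\mathbb E M_kPM_k\preceq P-(2-h)\eta_k(H+\beta H_\delta)+(2-\kappa)\eta_kH\preceq(1-\tfrac12\beta\delta\eta_k)P .$$
The $M_k$ are symmetric and independent, so these inequalities can be iterated in either order.

(iii) In (C), use the middle expression of (2.1) and part (i). Otherwise bound (2.1) by $\sigma^2\sum_k\eta_k\mathbb E\|\Phi_{k+1}^Tu\|^2$ and use (ii). The bound on $w_K$ follows because $\sigma^2\|a_i\|^2\le\ell D_\infty^2$.

(iv) Take $u=a_j$ in (2.1). The nonnegative matrix $\big(\gamma_k\mathbb E(a_j^T\Phi_{k+1}a_i)^2\big)_{j,i}$ has row and column sums at most $\ell$ times the bound in (ii). By Schur's test, the same number bounds its operator norm for every $q$-norm. Now sum over $k$ with weights $\eta_k$. For the trace, sum (2.1) over an orthonormal basis and use (ii). ∎

**Lemma 2.2.** We have $\int_0^t|\mathcal K(t,s;T)|\,ds\le\Lambda$. If $\phi\ge0$ is locally bounded and $\phi(t)\le\alpha+\int_0^t\mathcal K(t,s;H)\phi(s)\,ds$ for all $t$, then $\phi\le C_*\alpha$. In particular $\Psi\le C_*$.

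*Proof.* The first claim follows from $|\bar\tau^T(u)|\le\frac1n\operatorname{tr}(He^{-2uH_\delta})$ and $hN\le\Lambda$. In (C) and (S), the nonnegative kernel $\mathcal K(t,\cdot\,;H)$ has mass at most $\rho\le1-\kappa/2$. In (F), use $\mathcal K(t,s;H)\le\Lambda\gamma(s)$ and Gronwall's inequality. ∎

## 3 SGD and HSGD under the statistic

### 3.1 SGD under the statistic

Let $e(t)=\mathbb E\mathscr L(x_{\lfloor tn\rfloor})-\Psi_t$.

**Proposition 3.1.** In all three settings, with $K=\lfloor tn\rfloor$,
$$\mathbb E\mathcal R(x_K)-\Omega_t=\int_0^t\mathcal K(t,s;T)e(s)\,ds+\frac12\int_0^t\gamma(s)^2\big\langle w_{\lfloor sn\rfloor},\tilde\tau^T(\Gamma(t)-\Gamma(s))\big\rangle\,ds+O(C_*\varepsilon^2). \tag{3.1}$$

*Proof.* Let $\Pi_k=\mathbb E\Phi_k=\prod_{l=k}^{K-1}(I-\eta_lH_\delta)$. In forward time,
$$y_K=-\sum_k\gamma_k\Pi_{k+1}\big(r_{k,i_k}a_{i_k}-\tfrac1nA^Tr_k\big)$$
is a sum of martingale differences. Hence $\mathbb E\mathcal R(x_K)=\mathcal R(\bar x_K)+\frac12(J_1-J_2)$, where
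$$J_1=\sum_k\gamma_k\eta_k\sum_iw_{k,i}\,a_i^T\Pi_{k+1}T\Pi_{k+1}a_i,\qquad J_2=\sum_k\eta_k^2\,\mathbb E\,r_k^TA\Pi_{k+1}T\Pi_{k+1}A^Tr_k .$$

*Step 1. The term $J_2$.* Telescoping gives $\sum_k\eta_kH\Pi_{k+1}^2\preceq I$. Each coordinate of $\bar r_k$ in the left singular basis of $A$ is monotone in $k$, so its square is at most the sum of its squares at times $0$ and $K$. Therefore
$$|J_2|\le h\sum_k\eta_k\Big(\|\Pi_{k+1}A^T\bar r_k\|^2+\|\Sigma_k\|\operatorname{tr}(H^2\Pi_{k+1}^2)\Big)\le h(2D_2^2+C_*\sigma^2N)\le C_*\varepsilon^2 .$$

*Step 2. Products and exponentials.* Let $\mu\in[0,1]$, $\pi=\prod_{l=j}^{K-1}(1-\eta_l\mu)$ and $u'=\Gamma_K-\Gamma_j$. Since $h\le\frac14$, we have $e^{-\mu u'-h\mu^2u'}\le\pi\le e^{-\mu u'}$. Thus for $u\in[u',u'+2h]$,
$$0\le\pi\le2e^{-\mu u},\qquad |\pi-e^{-\mu u}|\le Ch\mu e^{-\mu u/2}. \tag{3.2}$$
We have $\bar x_K=x_0-H_\delta^{-1}(I-\Pi_0)\nabla f(x_0)$, with the inverse taken on the range of $H_\delta$. Gradient flow satisfies the same formula with $e^{-\Gamma(t)H_\delta}$ in place of $\Pi_0$. So $\|\bar x_K-\mathscr X_{\Gamma(t)}\|\le Ch$, and $\mathcal R(\bar x_K)=\mathcal R(\mathscr X_{\Gamma(t)})+O(h)$.

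*Step 3. The term $J_1$.* For $k<K$ and $s\in[\frac kn,\frac{k+1}n)$, put $u=\Gamma(t)-\Gamma(s)$. By (3.2) and Cauchy–Schwarz,
$$\sum_i\big|a_i^T\Pi_{k+1}T\Pi_{k+1}a_i-\tau_i^T(u)\big|\le Ch\operatorname{tr}(He^{-uH_\delta}).$$
The right side has integral at most $ChN$ over $u\ge0$, and $\hat\gamma\|w_k\|_\infty\le C_*\sigma^2$. The remaining interval $[K/n,t]$ also contributes at most $C_*\sigma^2hN$. Consequently
$$J_1=\int_0^t\gamma(s)^2\big\langle w_{\lfloor sn\rfloor},\tau^T(\Gamma(t)-\Gamma(s))\big\rangle\,ds+O(C_*\sigma^2).$$
Finally, $\frac12\langle w_k,\tau^T\rangle=\bar\tau^T\,\mathbb E\mathscr L(x_k)+\frac12\langle w_k,\tilde\tau^T\rangle$. Subtracting the definition of $\Omega_t$ gives (3.1). ∎

### 3.2 Concentration of HSGD

We use the Burkholder–Davis–Gundy inequality for continuous martingales in the form $\|\mathcal M_t\|_{L^p}^2\le Cp\|\langle\mathcal M\rangle_t\|_{L^{p/2}}$, valid for $p\ge2$ with an absolute constant [11].

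**Proposition 3.2.** We have $\|\mathcal R(X_t)-\Omega_t\|_{L^p}\le C_*p\sqrt h$. In (F) this holds for all $p\ge2$. In (C) and (S) it holds for $2\le p\le c/\sqrt h$.

*Proof.* Fix $t$, and let $m=\sup_{s\le t}\|\mathscr L(X_s)\|_{L^p}$. This is finite because the equation has Lipschitz coefficients. Put $U_s=e^{-(\Gamma(t)-\Gamma(s))H_\delta}$ and
$$Z_s=\int_0^s\gamma(r)U_r\sqrt{\tfrac2n\mathscr L(X_r)H}\,dB_r .$$
Then $X_t=\mathscr X_{\Gamma(t)}+Z_t$. Let $g=\nabla\mathcal R(\mathscr X_{\Gamma(t)})$, so that $\|g\|\le C$. Itô's formula for $s\mapsto\mathcal R(\mathscr X_{\Gamma(t)}+Z_s)$ gives
$$\mathcal R(X_t)-\Omega_t=\int_0^t\mathcal K(t,s;T)\big(\mathscr L(X_s)-\Psi_s\big)ds+\mathcal M_t, \tag{3.3}$$
where
$$\langle\mathcal M\rangle_t\le2h\int_0^t\gamma(s)\mathscr L(X_s)\|AU_s(g+TZ_s)\|^2ds .$$

For every $u$ we have $\int_0^t\gamma(s)\|AU_su\|^2ds\le\frac12\|u\|^2$. It follows that $\|u^TZ_s\|_{L^{2p}}^2\le Cphm\|u\|^2$. Applying this to the rows of $AU_sT$ gives
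$$\big\|\,\|AU_sTZ_s\|^2\big\|_{L^p}\le Cphm\|AU_s\|_F^2 .$$
Since $\int_0^t\gamma(s)\|AU_s\|_F^2ds\le N/2$, Hölder's inequality yields $\|\langle\mathcal M\rangle_t\|_{L^{p/2}}\le Chm(1+pm\,hN)$. Thus
$$\|\mathcal M_t\|_{L^p}\le Cp\sqrt h\,(1+m).$$

Apply (3.3) first to $\mathscr L$. By Lemma 2.2,
$$\sup_{s\le t}\|\mathscr L(X_s)-\Psi_s\|_{L^p}\le C_*p\sqrt h\,(1+m).$$
In (C) and (S), this gives $m\le C_*+C_*p\sqrt h(1+m)$, so $m\le C_*$ when $p\sqrt h\le c$. In (F), the drift of $(1+\|X_s\|^2)^p$ is at most $C\gamma(s)(1+\|X_s\|^2)^p$, because $h\operatorname{tr}H\le\Lambda$. So again $m\le C_*$. Now apply (3.3) to $\mathcal R$. ∎

## 4 Main technical argument

It remains to bound the fluctuations of SGD about its mean. The next two propositions, proved in Section 5, make no assumption on the sample profiles.

**Proposition 4.1.** In (C), for every $K$ and every $p\ge2$,
$$\|\mathcal R(x_K)-\mathbb E\mathcal R(x_K)\|_{L^p}\le C_*\big(p\sigma+p\sigma^2\sqrt N+p^2\sigma^2\big).$$
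If $\delta>0$, the middle term may be omitted.

**Proposition 4.2.** In (F), $\|\mathcal R(x_K)-\mathbb E\mathcal R(x_K)\|_{L^p}\le C_*\sigma$ for every $p\ge2$.

*Proof of Theorems 1.1 and 1.2.* By Hölder's inequality and Lemma 2.1(iii) and (iv), the second integral in (3.1) is at most $C_*\mathcal E_q$. In (C) with $\delta=0$, this uses $q=\infty$. Applying (3.1) to $\mathscr L$ and using Lemma 2.2 gives $|e|\le C_*(\mathcal E_q+\varepsilon^2)$. Applying it to $\mathcal R$ then gives
$$|\mathbb E\mathcal R(x_{\lfloor tn\rfloor})-\Omega_t|\le C_*(\mathcal E_q+\varepsilon^2). \tag{4.1}$$
Together with Propositions 3.2, 4.1 and 4.2, this proves Theorems 1.1 and 1.2(a).

For Theorem 1.2(b), fix $K$ and $W>0$. Let $j\le K$ be the largest index with $\Gamma_K-\Gamma_j\ge W$, or $j=0$ if there is none. Restart SGD at iteration $j$ from $\bar x_j$, using the same indices. Its $K$-th iterate is $x_K'=x_K-\Phi_jy_j$.

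The vector $y_j$ is independent of $\Phi_j$ and vanishes if $j=0$. By Lemma 2.1(ii) and (iv), $\mathbb E\|\Phi_jy_j\|^2\le C_*e^{-c_1\kappa W}$ and $\mathbb E\|y_K\|^2\le C_*$. Hence
$$\mathbb E|\mathcal R(x_K)-\mathcal R(x_K')|\le C_*e^{-c_1\kappa W/2}.$$

The restarted run has mean $\bar x_k$ and integrated learning rate at most $W+1$. The proof of Proposition 4.2 uses the starting point only through $\sigma$ and $D_2^2\le5$, so it applies to this run. With $C=C(\Lambda)$, we obtain
$$\mathbb E|\mathcal R(x_K)-\mathbb E\mathcal R(x_K)|\le C_*e^{-c_1\kappa W/2}+Ce^{CW}\varepsilon .$$
Choose $W=\log(1/\varepsilon)/(2C)$. The right side is then at most $C_*\varepsilon^{c_0\kappa}$, where $c_0=\min(\frac12,\frac{c_1}{4C})$. Combine this with (4.1) and Proposition 3.2. ∎

*Proof of Corollary 1.5.* We can write $\bar r_k=A\varphi_k(H)x_0+\psi_k(AA^T)b$ with polynomials bounded by $Ce^{C\Gamma_k}$ on $\mathcal C$. Cauchy's formula gives
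$$\|\bar r_k\|_\infty\le Ce^{C\Gamma_k}n^{-\alpha},\qquad \|\tilde\tau^S(u)\|_\infty\le Ce^{Cu}n^{-\alpha}\quad\text{for }S\in\{I,H,T\}.$$
Thus $\varepsilon+\mathcal E_1=O(n^{-\alpha})$ on a fixed horizon. Theorem 1.1 with $p$ large and a union bound give (i) at the times $k/n$. Between consecutive such times, the oscillation of $\mathcal R(X_t)$ is $O(1/n)$ in every $L^p$, by Itô's formula and the moment bound in the proof of Proposition 3.2. This proves (i).

We also have $\|\tau^S(u)\|_\infty\le e^{-2\delta u}$, and $\|\bar r_l-\bar r_k\|\le Ce^{-\delta\Gamma_k}$ for $l\ge k$. Use these bounds once $u$ or $\Gamma_k$ exceeds a small multiple of $\log n$. For $t_*=\infty$ and some $c'\in(0,1)$, they give
$$\varepsilon+\mathcal E_1\le n^{-c'},\qquad \rho=\tfrac{\hat\gamma}{2n}\operatorname{tr}(H^2H_\delta^{-1})+o(1),\qquad \ell=\tfrac{\hat\gamma}n\operatorname{tr}H+o(1).$$
Now (ii) follows from Theorem 1.2(b), and (iii) follows from Theorem 1.2(a) with $p=n^{c'/2}$. ∎

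*Proof of the Gaussian bound in Section 1.4.* We may write $(A,b)=(OA_0,Ob_0)$, with $O$ Haar orthogonal and independent of $(A_0,b_0)$. Condition on $(A_0,b_0)$. The residuals are the image under $O$ of a deterministic path of length $O(1)$. A net of mesh $n^{-1/2}$ and concentration on the sphere give $D_\infty=O_{\Pr}(\sqrt{\log n/n})$.

For a fixed symmetric $F$, each diagonal entry of $OFO^T$ has mean $\frac1n\operatorname{tr}F$ and variance at most $2\|F\|_F^2/n^2$. Hence $\mathbb E\|\tilde\tau^S(u)\|_2\le\sqrt{2N/n}\,e^{-2\delta u}$ for $S\in\{H,T\}$. Since $D_4^2\le D_\infty D_2$, we get $\mathcal E_2=O_{\Pr}(\sigma\sqrt{hN})$. ∎

## 5 Martingale errors

We use two classical inequalities for real martingale differences $\xi_k$, with $p\ge2$. The first is Burkholder's square function inequality [12]:
$$\Big\|\Big(\sum\xi_k^2\Big)^{1/2}\Big\|_{L^{p'}}\le(p-1)\Big\|\sum\xi_k\Big\|_{L^{p'}} .$$
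Since $\mathbb E[\phi\sum_k\partial_kY_k]=\mathbb E\sum_k(\partial_k\phi)Y_k$, duality gives the following for arbitrary, not necessarily adapted, $Y_k$:
$$\Big\|\sum_k\partial_kY_k\Big\|_{L^p}\le2p\,\Big\|\Big(\sum_kY_k^2\Big)^{1/2}\Big\|_{L^p}. \tag{5.1}$$
The second is the Burkholder–Rosenthal inequality [13, Theorem 21.1]:
$$\mathbb E\Big|\sum\xi_k\Big|^p\le C_p\,\mathbb E\Big(\sum\mathbb E[\xi_k^2\mid\text{past}]\Big)^{p/2}+C_p\sum\mathbb E|\xi_k|^p. \tag{5.2}$$

### 5.1 A backward representation

Let $\omega_k=\gamma_kw_{k,i_k}$. By Lemma 2.1(iii) and the definition of $w_k$,
$$\bar s_k^2\le\omega_k\le C_*\sigma^2,\qquad \gamma_k\|\Sigma_ka_{i_k}\|^2\le C_*\sigma^2\omega_k,\qquad \mathbb E\omega_k=\eta_k\|w_k\|_1. \tag{5.3}$$

**Lemma 5.1.** For every quadratic $\mathcal R$ with Hessian $T$, we have $\mathcal R(x_K)-\mathbb E\mathcal R(x_K)=-\sum_k\partial_kY_k$, where
$$Y_k=\bar s_k\,v_k^T\nabla\mathcal R(x_K)+\sqrt{\gamma_k}\,v_k^TT\Phi_k\Sigma_ka_{i_k}+\tfrac12\omega_k\,v_k^TTv_k .$$

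*Proof.* Let $s_k=\sqrt{\gamma_k}\,r_{k,i_k}$. If step $k$ is replaced by $x\mapsto(1-\eta_k\delta)x$, the final iterate becomes $x_K+s_kv_k$. This vector does not depend on $i_k$, so $\partial_k\mathcal R(x_K+s_kv_k)=0$. Expanding the quadratic gives
$$\partial_k\mathcal R(x_K)=-\partial_k\big(s_kv_k^T\nabla\mathcal R(x_K)+\tfrac12s_k^2v_k^TTv_k\big).$$
Now $s_k=\bar s_k+\sqrt{\gamma_k}a_{i_k}^Ty_k$, and $x_K-\Phi_ky_k$ depends only on $i_k,\dots,i_{K-1}$. The vector $y_k$ is centered and independent of those indices. Therefore
$$\mathbb E_k\big[(s_k-\bar s_k)v_k^T\nabla\mathcal R(x_K)\big]=\sqrt{\gamma_k}\,v_k^TT\Phi_k\Sigma_ka_{i_k},\qquad \mathbb E_ks_k^2=\omega_k .$$
Use $\partial_k=\partial_k\mathbb E_k$ and sum over $k$. ∎

### 5.2 Proof of Proposition 4.1

Let $V^2=\sum_k\omega_k\|Tv_k\|^2$. Lemma 2.1(i) holds surely, so it can be applied to the random vector $\nabla\mathcal R(x_K)$. With (5.3) and $\|v_k\|^2\le\ell$, it gives
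$$\sum_kY_k^2\le C_*\sigma^2\big(\|\nabla\mathcal R(x_K)\|^2+V^2\big).$$
By (5.1), every quadratic $\mathcal R$ therefore satisfies
$$\|\mathcal R(x_K)-\mathbb E\mathcal R(x_K)\|_{L^p}\le C_*p\sigma\Big(\big\|\,\|\nabla\mathcal R(x_K)\|\,\big\|_{L^p}+\|V\|_{L^p}\Big). \tag{5.4}$$

Put $m=\big\|\,\|Ty_K\|\,\big\|_{L^{2p}}$, which is finite. Apply (5.4) to the quadratic $\frac12\|T(x-\bar x_K)\|^2$. Its Hessian is $T^2$, and $\|T\|\le1$. By (2.1), $\mathbb E\|Ty_K\|^2\le\mathbb EV^2$. Hence
$$m^2\le\|V\|_{L^p}^2+C_*p\sigma\big(m+\|V\|_{L^p}\big),\qquad\text{so}\qquad m\le C_*\big(\|V\|_{L^p}+p\sigma\big).$$
Since $\|\nabla\mathcal R(x_K)\|\le1+\|Ty_K\|$, (5.4) becomes
$$\|\mathcal R(x_K)-\mathbb E\mathcal R(x_K)\|_{L^p}\le C_*p\sigma\big(1+\|V\|_{L^p}+p\sigma\big).$$

The $v_k$ lie in the row space of $A$, so Lemma 2.1(i) gives $V^2\le C_*\sigma^2N$. This proves the first claim.

If $\delta>0$, then also $V^2\le\ell\sum_k\omega_ke^{-2\delta(\Gamma_K-\Gamma_{k+1})}$. These summands are independent and lie in $[0,C_*\sigma^2]$. Their total mean is at most $C_*$, by Lemma 2.1(iv). Bernstein's inequality gives $\|V\|_{L^p}^2\le C_*(1+p\sigma^2)$, which proves the second claim. ∎

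### 5.3 Proof of Proposition 4.2

Here the $M_k$ need not be contractions. Define
$$Q_k=\Phi_k^TT\Phi_k,\qquad z_k=\Phi_k^T\,\mathbb E_k\nabla\mathcal R(x_K).$$
Let $\beta_k$ be the larger of $\|z_k\|_{L^p}$ and $\sup_{\|u\|\le1}\|Q_ku\|_{L^p}$, where $u$ is deterministic. Then $\beta_K\le1$.

*Step 1. We show that $\beta_k\le C_*$.* Put $F=I-M_k$, $Q=Q_{k+1}$, $\beta=\beta_{k+1}$ and $\eta=\eta_k$. We have $\|F\|\le C$, $\|\mathbb EF\|\le\eta$ and $\mathbb EF^2\preceq C\eta I$. Both $z_k$ and $Q_ku$ have the form
$$(I-F)(\phi+Q\chi)=\phi+\Delta,\qquad \Delta=-F\phi+Q\chi-FQ\chi ,$$
with $(\phi,\chi)=(z_{k+1},\zeta_k)$ or $(Qu,-Fu)$ respectively. The pair $(\phi,Q)$ is independent of $i_k$. The vector $\chi$ is a function of $i_k$ alone and satisfies
$$\|\chi\|\le C,\qquad \|\mathbb E\chi\|\le\eta,\qquad \mathbb E\|\chi\|^2\le C\eta .$$
For $\chi=\zeta_k$ these follow from $\|\zeta_k\|\le2\sqrt\ell\,\sigma$ and $\mathbb E\|\zeta_k\|^2\le\ell D_2^2\eta$.

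Minkowski's inequality over the $n$ values of $i_k$ gives
$$\big\|\mathbb E_{k+1}\|Q\chi\|^2\big\|_{L^{p/2}}\le\beta^2\,\mathbb E\|\chi\|^2,\qquad \mathbb E\|Q\chi\|^p\le\beta^p\,\mathbb E\|\chi\|^p. \tag{5.5}$$
By Cauchy–Schwarz, $\|\mathbb E_{k+1}FQ\chi\|^2\le\|\mathbb EF^2\|\,\mathbb E_{k+1}\|Q\chi\|^2$. It follows that
$$\|\mathbb E_{k+1}\Delta\|_{L^p}\le C\eta\beta,\qquad \big\|\mathbb E_{k+1}\|\Delta\|^2\big\|_{L^{p/2}}\le C\eta\beta^2,\qquad \mathbb E\|\Delta\|^p\le C\eta\beta^p .$$
Insert these in the Taylor bound
$$\|\phi+\Delta\|^p\le\|\phi\|^p+p\|\phi\|^{p-2}\phi^T\Delta+C_p\big(\|\phi\|^{p-2}\|\Delta\|^2+\|\Delta\|^p\big)$$
and apply Hölder's inequality. We obtain $\beta_k^p\le(1+C\eta_k)\beta_{k+1}^p$, and hence $\beta_k\le C_*$.

*Step 2. The increments.* With $a=a_{i_k}$, the definition of $Y_k$ gives
$$\mathbb E_kY_k=\sqrt{\gamma_k}\,a^T\big(\bar s_kz_{k+1}+Q_{k+1}\theta_k\big),\qquad \theta_k=\bar s_k\zeta_k+\sqrt{\gamma_k}\big(M_k\Sigma_ka+\tfrac12\omega_ka\big).$$
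The vector $\theta_k$ is a function of $i_k$ alone. By (5.3), $\|\theta_k\|^2\le C_*\sigma^2(\|\zeta_k\|^2+\omega_k)$. Thus $\|\theta_k\|\le C_*\sigma$, and Lemma 2.1(iv) gives $\mathbb E\|\theta_k\|^2\le C_*\sigma^2\eta_k$.

For the first term in $\mathbb E_kY_k$, use $\gamma_k\|a\|^2\le\ell$ and $\mathbb E\gamma_kaa^T\preceq\eta_kI$. For the second, use (5.5) with $\chi=\theta_k$. This yields
$$\big\|\mathbb E_{k+1}(\mathbb E_kY_k)^2\big\|_{L^{p/2}}\le C_*\sigma^2\eta_k,\qquad \mathbb E|\mathbb E_kY_k|^p\le C_*\sigma^p\eta_k .$$
Since $\sum_k\eta_k\le\Gamma_*$, Lemma 5.1 and (5.2), applied in reversed time, complete the proof. ∎

## 6 Necessity and the orthogonal model

### 6.1 Proof of Theorem 1.3

On each finite horizon, a constant multiple of $\mathcal R$ satisfies Assumption 2. For spread labels, $\varepsilon=O(n^{-1/4})$, and $\|w_k\|_2=O(n^{-1/2})$ by Lemma 2.1(iv). For $S\in\{H,T\}$, the $j$-th derivative of $\tilde\tau^S$ has entries bounded by $2^{j+1}$ on $u\ge0$.

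*(ii) implies (i).* We have
$$D_4^2\|\tilde\tau^S(u)\|_2\le C\big(\tfrac1n\|\tilde\tau^S(u)\|_1\big)^{1/2}.$$
So $\mathcal E_2\to0$ by dominated convergence, and Theorem 1.1 applies.

*(i) implies (ii).* Suppose (ii) fails for some $S\in\{H,T\}$. Let $\phi_j$ be the $j$-th derivative of $\tilde\tau^S$ at $0$. By the power series expansion, there is a least $j$ for which $\frac1n\|\phi_j\|_1$ does not tend to $0$. Pass to a subsequence along which it tends to $2\beta>0$.

Take $b_i=\pm n^{-1/2}$ where $\phi_{j,i}>0$, and $b_i=0$ elsewhere. Since $\phi_j$ has mean zero, $\sum_ib_i^2\phi_{j,i}\to\beta$ for any choice of signs.

We choose the signs so that the labels are spread. Put $G=AA^T$. With independent uniform signs, $\mathbb E\|G^mb\|_4^4\le3/n$ for every $m\ge0$. So some choice satisfies $\sum_m2^{-m}\|G^mb\|_4\le3n^{-1/4}$. The recursion
$$\bar r_0=-b,\qquad \bar r_{k+1}=\bar r_k-\eta_k\big(G\bar r_k+\delta\bar r_k+\delta b\big)$$
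shows that $\bar r_k=\sum_mc_{k,m}G^mb$ with $\sum_m2^m|c_{k,m}|\le Ce^{3\Gamma_k}$. Hence these labels are spread.

By (i) and Propositions 3.2 and 4.2, the left side of (3.1) tends to $0$ for each $t$, both for $\mathscr L$ and for $\mathcal R$. In particular $e\to0$ pointwise, and $e$ is bounded on bounded intervals. Thus (3.1) gives
$$I_n(t):=\int_0^t\big\langle w_{\lfloor sn\rfloor},\tilde\tau^S(\gamma(t-s))\big\rangle\,ds\longrightarrow0\qquad\text{for every }t .$$

Let $k=\lfloor sn\rfloor$ with $s\le1$. Then $\mathbb E\|x_k\|^2\le Cs$, by Lemma 2.1(iv) and $\|\bar x_k\|\le\gamma s$. Therefore
$$\sum_i|w_{k,i}-b_i^2|\le\mathbb E\big[\|r_k-r_0\|\,\|r_k+r_0\|\big]\le C\sqrt s .$$
For $l<j$ we have $|\langle w_k,\phi_l\rangle|\le\|w_k\|_2\|\phi_l\|_2\to0$. Taylor expansion of $\tilde\tau^S$ now yields
$$\liminf_nI_n(t)\ge\frac{\beta\gamma^jt^{j+1}}{(j+1)!}-Ct^{j+3/2}\qquad\text{for }t\le1 .$$
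The right side is positive for small $t$, a contradiction. ∎

### 6.2 Proof of Theorem 1.4

Each step multiplies the sampled coordinate by $1-\gamma-\gamma/n$ and every other coordinate by $1-\gamma/n$. For HSGD, Itô's formula shows that $\|X_t\|^2$ is a geometric Brownian motion. For a standard scalar Brownian motion $W$,
$$\mathscr L(X_t)=\tfrac12\exp\Big(-\gamma(4-\gamma)t+\tfrac{2\gamma}{\sqrt n}W_t-\tfrac{2\gamma^2t}{n}\Big). \tag{6.1}$$

(a) In the first $n$ steps, index $1$ is never sampled, or is sampled exactly once, each with probability tending to $e^{-1}$. The two resulting values of the first coordinate differ by $(\gamma e^{-\gamma}+o(1))n^{-1/2}$. The independent variable $X_1$ must be at least half this distance from one of them.

(b) Let $m=\lceil M\log n\rceil$ for a constant $M$. The probability that index $1$ is sampled exactly $m$ times in $k$ steps is at least
$$\big(\tfrac k{mn}\big)^m\big(1-\tfrac1n\big)^k\ge(M+1)^{-m}n^{-2},$$
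which is bounded below by a power of $n$. On this event,
$$|x_{k,1}|\ge n^{-1/2}(\gamma-1)^m(1-\gamma/n)^k\ge n^{M\log(\gamma-1)-\gamma-1}.$$
Since $\gamma>2$, a large $M$ makes $\mathscr L(x_k)\ge n^{\gamma^2}+1$. Independently, (6.1) gives $\mathscr L(X_{k/n})\le n^{\gamma^2}$ with probability at least $\frac12$.

(c) For $\gamma\ge1$ and $n\ge\gamma$, the expected modulus of one coordinate's multiplier is
$$\big(1-\tfrac1n\big)\big(1-\tfrac\gamma n\big)+\tfrac1n\big(\gamma-1+\tfrac\gamma n\big)=1-\tfrac2n+\tfrac{2\gamma}{n^2}.$$
Hence
$$\mathbb E\|x_k\|\le\mathbb E\|x_k\|_1=\sqrt n\,\big(1-\tfrac2n+\tfrac{2\gamma}{n^2}\big)^k=O(n^{-3/2}).$$
Markov's inequality gives the claim for SGD, and (6.1) gives the claim for HSGD. ∎

## References

1. C. Paquette, E. Paquette, B. Adlam, J. Pennington. Homogenization of SGD in high-dimensions: Exact dynamics and generalization properties. arXiv:2205.07069.
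2. C. Paquette, K. Lee, F. Pedregosa, E. Paquette. SGD in the large: Average-case analysis, asymptotics, and stepsize criticality. arXiv:2102.04396.
3. E. Collins-Woodfin, E. Paquette. High-dimensional limit of one-pass SGD on least squares. arXiv:2304.06847.
4. Z. Fan, L. Wang. High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models. arXiv:2601.21093.
5. S. Nishiyama, M. Imaizumi. High-dimensional limit of stochastic gradient flow via dynamical mean-field theory. arXiv:2602.06320.
6. A. Durmus, E. Moulines, A. Naumov, S. Samsonov, K. Scaman, H.-T. Wai. Tight high probability bounds for linear stochastic approximation with fixed stepsize. arXiv:2106.01257.
7. B. Agrawalla, K. Balasubramanian, P. Ghosal. Statistical inference for linear functionals of online SGD in high-dimensional linear regression. arXiv:2302.09727.
8. S. Boucheron, O. Bousquet, G. Lugosi, P. Massart. Moment inequalities for functions of independent random variables. *Ann. Probab.* 33 (2005).
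9. T. Strohmer, R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. *J. Fourier Anal. Appl.* 15 (2009).
10. T. Anderson, M. Collins, J. Haddock, J. Lok, E. Rebrova. Beyond expectation: Concentration inequalities for randomized iterative methods. arXiv:2511.20877.
11. B. Davis. On the $L^p$ norms of stochastic integrals and other martingales. *Duke Math. J.* 43 (1976).
12. D. L. Burkholder. Sharp inequalities for martingales and stochastic integrals. *Astérisque* 157–158 (1988).
13. D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1 (1973).
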